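\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\n{\mathfrak n}
\def\k{\mathfrak k}\def\v{\mathfrak v}\def\l{\mathfrak l}
\def\m{\mathfrak m}\def\uu{\mathfrak u}
\def\gl{\mathfrak{gl}}\def\osp{\mathfrak{osp}}
\def\A{\mathcal A}\def\B{\mathcal B}\def\F{\mathbb F}\def\C{\mathbb C}
\def\End{\operatorname{End}}\def\str{\operatorname{str}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Jordan decomposition for $Q(n)$ and $P(n)$]{On the Jordan decomposition and the Kac--Weisfeiler bound for the Lie superalgebras $Q(n)$ and $P(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

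\begin{abstract}
We prove the Morita equivalence conjecture of Wang and Zhao, which reduces the representation theory of $Q(n)$ in characteristic $p>2$ to nilpotent $p$-characters, and its analogue for $P(n)$. The super Kac--Weisfeiler conjecture for both series follows. We also prove that the Kac--Weisfeiler bound is attained for every $p$-character of $\gl(m|n)$, $\osp(m|2n)$, $Q(n)$ and $P(n)$. Over $\C$ this gives the conjecture of Zeng and Shu on small representations of finite $W$-algebras for $\osp(m|2n)$.
\end{abstract}

\maketitle

\section{Introduction}

Every simple module over a restricted Lie algebra $\g$ factors through a reduced enveloping algebra $U_\chi(\g)$, where $\chi\in\g^*$. For reductive $\g$, under the standard hypotheses, there are three basic theorems about these algebras. The first is the Jordan decomposition of V. Kac and B. Weisfeiler \cite{KW} and E. Friedlander and B. Parshall \cite{FP}. It says that $U_\chi(\g)$ is Morita equivalent to $U_\chi(\g^{\chi_s})$, where $\g^{\chi_s}$ is the annihilator of the semisimple part of $\chi$. The second is A. Premet's theorem that the dimension of every $U_\chi(\g)$-module is divisible by $p^{d/2}$, where $d=\dim\g/\g^\chi$ \cite{Pr1}. In fact $U_\chi(\g)$ is a matrix algebra of this size over a reduced finite $W$-algebra \cite{Pr2}. The third, due to Premet and L. Topley \cite{PT}, is that a module of dimension $p^{d/2}$ always exists.

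For a Lie superalgebra, W. Wang and L. Zhao \cite{WZ1} proposed the bound
\begin{equation}\label{bound}
\delta(\chi)=p^{d_0/2}\,2^{\lceil d_1/2\rceil},\qquad (d_0|d_1)=\dim\g/\g^\chi,
\end{equation}
and proved the first two theorems for basic classical Lie superalgebras. For the queer superalgebra $Q(n)$ they proved divisibility by $\delta(\chi)$ when $\chi$ is nilpotent \cite{WZ2}. The finite $W$-algebras of $Q(n)$ over $\C$, defined by Zhao \cite{Z2} and related to super-Yangians by E. Poletaeva and V. Serganova \cite{PS}, are also attached to nilpotent $\chi$.

The passage from a general $\chi$ to a nilpotent one is the difficulty. In $Q(n)$ the annihilator of a semisimple $\chi_s$ has the form $Q(m)\oplus\bigoplus_i\gl(r_i|r_i')$. In general it is not a Levi subalgebra, so parabolic induction from it is not available. Wang and Zhao conjectured that $U_\chi(\g)$ and $U_\chi(\g^{\chi_s})$ are nevertheless Morita superequivalent, and verified this for $n=2$ \cite{WZ2}. Equivalences in the same spirit between blocks of category $\mathcal O$ over $\C$ were found by A. Frisk and V. Mazorchuk \cite{FM} and by J. Brundan and N. Davidson \cite{BD}.

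The analogue of the third theorem was studied by Y. Zeng and B. Shu. They conjectured that the finite $W$-algebra of a basic Lie superalgebra over $\C$ has a representation of dimension $1$ or $2$, according to the parity of $d_1$ \cite{ZS3}. They treated type $A$ \cite{ZS2} and minimal nilpotent elements \cite{ZS4}.

In this work we prove the conjecture of Wang and Zhao for all $n$ and all $p>2$, as an isomorphism of superalgebras (Theorem \ref{T1}):
$$U_\chi(\g)\cong \operatorname{Mat}_{p^{b_0/2}}\otimes\, Cl_{b_1}\otimes U_\chi(\g^{\chi_s}),\qquad (b_0|b_1)=\dim\g/\g^{\chi_s}.$$
Here $Cl_b$ is the Clifford superalgebra on $b$ generators. The same statement holds for the periplectic superalgebra $P(n)$. We then prove that for $\gl(m|n)$, $\osp(m|2n)$, $Q(n)$, $P(n)$ and every $\chi$, the dimensions of $U_\chi(\g)$-modules are exactly the multiples of $\delta(\chi)$ (Theorem \ref{T2} and Corollary \ref{C1}). Thus all three theorems hold for the four series. The conjecture of Zeng and Shu for $\osp(m|2n)$ follows (Corollary \ref{C2}). The exceptional superalgebras are not treated here.

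Parabolic induction is replaced by a rigidity argument. For a symmetric pair $(\g,\k)$ we connect $U_\chi(\g)$ with the expected tensor product by a family of algebras in which the $U_\chi(\k)$-bimodule structure is constant. We show that both ends of the family are separable over $U_\chi(\k)$. This forces them to be isomorphic (Theorem \ref{T3}).

Several ingredients come from earlier work. The element which gives separability is a modular version of M. Gorelik's ghost element \cite{G}, which was studied for symmetric pairs in \cite{DP}. The openness of orbits of rigid algebras is as in \cite{Ga}. The degeneration in Lemma \ref{nil} is that of Premet and S. Skryabin \cite{PSk}, used for superalgebras in \cite{Z1}. The small modules come from the column removal of H. Kraft and C. Procesi \cite{KP}. Its quantization gives one-dimensional representations of $W$-algebras for classical Lie algebras over $\C$ \cite{Br,L}, and the reduction we use in characteristic $p$ resembles that of \cite{BFG}.

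\section{Reduced $W$-algebras for Lie superalgebras}

Except in Corollary \ref{C2}, the ground field $K$ is algebraically closed of characteristic $p>2$. Algebras, modules, tensor products and centralizers are understood in the super sense. Homomorphisms of algebras are even and unital, and modules over reduced enveloping algebras are finite-dimensional. Our Lie superalgebras are restricted subalgebras of some $\gl(m|n)$. For a superspace $E$ put
$$[E]=p^{\dim E_{\bar0}}\,2^{\dim E_{\bar1}}.$$

\begin{definition}
Let $\chi\in\g_{\bar0}^*\subset\g^*$. The \emph{reduced enveloping algebra} $U_\chi(\g)$ is the quotient of $U(\g)$ by the relations $x^p-x^{[p]}=\chi(x)^p$ for $x\in\g_{\bar0}$. The \emph{annihilator} $\g^\chi$ is the radical of the form $\omega_\chi(x,y)=\chi([x,y])$.
\end{definition}

By the PBW theorem, $\dim U_\chi(\g)=[\g]$. We call $\psi\in\g_{\bar0}^*$ a \emph{restricted character} if $\psi([\g,\g])=0$ and $\psi(x^{[p]})=\psi(x)^p$. If $\alpha^p-\alpha=a^p$, then $x\mapsto x+\alpha\psi(x)$ defines an isomorphism
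\begin{equation}\label{shift}
U_{\chi+a\psi}(\g)\cong U_\chi(\g).
\end{equation}

\begin{definition}
Let $E$ be a superspace with an even skew-supersymmetric form $\omega$. The \emph{reduced Weyl--Clifford algebra} $\A(E)$ is generated by $E$, with relations $[x,y]=\omega(x,y)$ for $x,y\in E$ and $x^p=0$ for $x\in E_{\bar0}$. We write $\A_\chi=\A(\g/\g^\chi)$, using the form $\omega_\chi$.
\end{definition}

We have $\dim\A(E)=[E]$. If $\omega$ is non-degenerate and $\dim E=(b_0|b_1)$, then $\A(E)\cong\operatorname{Mat}_{p^{b_0/2}}\otimes Cl_{b_1}$ is a central simple superalgebra. In particular, the simple $\A_\chi$-modules have dimension $\delta(\chi)$. Recall that a superalgebra containing a central simple superalgebra is the tensor product of the latter and its centralizer.

Let $\omega$ be non-degenerate, and let $\tilde\A(E)$ be the algebra defined by the relations $[x,y]=\omega(x,y)$ alone. Its symmetrized quadratic elements form a copy of $\osp(E)$. For $y\in\osp(E)$, let $q(y)$ be the quadratic element with $[q(y),x]=y(x)$ for all $x\in E$.

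\begin{lemma}\label{moment}
Let $v\in E_{\bar0}$ and $\mu_v(y)=\frac12\omega(y(v),v)$. Then
$$y\mapsto q(y)+y(v)+\mu_v(y)$$
defines a homomorphism $U_{\mu_v}(\osp(E))\to\A(E)$.
\end{lemma}

\begin{proof}
This element is the image of $q(y)$ under the automorphism $x\mapsto x+\omega(x,v)$ of $\tilde\A(E)$. So we have a homomorphism of Lie superalgebras.

Let $x_i$ be a basis of $E_{\bar0}$ and let $y$ be even. The element $c(y)=q(y)^p-q(y^{[p]})$ is central of degree at most $2p$, so it is a polynomial of degree at most $2$ in the $x_i^p$. The map $c$ is $p$-semilinear and equivariant for $Sp(E_{\bar0})\times O(E_{\bar1})$. This group contains $-1$ and fixes no non-zero linear function on its Lie algebra. Hence $c(y)$ has no linear or constant term.

Therefore, if $\sum c_{ij}x_ix_j$ is the part of $q(y)$ in the even variables, then $c(y)=\sum c_{ij}^px_i^px_j^p$. Applying the automorphism and putting $x_i^p=0$, we get $\mu_v(y)^p$.
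\end{proof}

\begin{lemma}\label{nil}
Assume that every non-zero multiple of $\chi$ is conjugate to $\chi$ by an automorphism of the restricted superalgebra $\g$. Then
\begin{equation}\label{W}
U_\chi(\g)\cong\A_\chi\otimes W_\chi
\end{equation}
for a superalgebra $W_\chi$ of dimension $[\g^\chi]$.
\end{lemma}

\begin{proof}
Consider $U_{t^{-2}\chi}(\g)$ over $K[t^{\pm1}]$, and let $\mathcal U$ be the $K[t]$-subalgebra generated by the elements $\tilde x=tx-t^{-1}\chi(x)$. We have
$$[\tilde x,\tilde y]=t\widetilde{[x,y]}+\omega_\chi(x,y),\qquad
\tilde x^p=t^{p-1}\widetilde{x^{[p]}}+t^{p-2}\chi(x^{[p]}).$$
Hence the restricted PBW monomials form a $K[t]$-basis of $\mathcal U$. The fibers at $t\neq0$ are isomorphic to $U_\chi(\g)$. The fiber at $t=0$ is $\A(\g)$, formed with $\omega_\chi$, and it contains $\A_\chi$.

Since $\A_\chi$ is separable, this embedding lifts over $K[[t]]$. Thus the variety of homomorphisms from $\A_\chi$ to the fibers of $\mathcal U$ dominates the line, and it has a point with $t\ne0$. Take for $W_\chi$ the centralizer of the image.
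\end{proof}

Whenever (\ref{W}) holds, we call $W_\chi$ a \emph{reduced $W$-algebra} for $\chi$.

\begin{lemma}\label{crit}
Assume that (\ref{W}) holds. Then $W_\chi$ has a one-dimensional representation if and only if $U_\chi(\g)$ has a homomorphism to a superalgebra of dimension $[\g/\g^\chi]$.
\end{lemma}

\begin{proof}
Such a homomorphism maps the simple algebra $\A_\chi$ isomorphically onto the target. So it maps $W_\chi$ into the supercenter $K$. The converse is clear.
\end{proof}

For $\gl(m|n)$ and $\osp(m|2n)$ we will use the following result.

\begin{theorem}[Wang and Zhao, \cite{WZ1}]\label{WZ}
Let $\g=\gl(m|n)$ or $\osp(m|2n)$, and let $\chi=\chi_s+\chi_n$ be the Jordan decomposition. Then $\l=\g^{\chi_s}$ is a Levi subalgebra, and parabolic induction is an equivalence from $U_\chi(\l)$-modules to $U_\chi(\g)$-modules. Consequently $U_\chi(\g)\cong\A(\g/\l)\otimes U_\chi(\l)$.
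\end{theorem}

\section{The superalgebras $Q(n)$ and $P(n)$}

The queer and the periplectic superalgebras are the following subalgebras of $\gl(n|n)$:
$$Q(n)=\left\{\begin{pmatrix}A&B\\B&A\end{pmatrix}\right\},\qquad
P(n)=\left\{\begin{pmatrix}A&B\\C&-A^t\end{pmatrix}\ \Big|\ B^t=B,\ C^t=-C\right\}.$$
In both cases $\g_{\bar0}=\gl(n)$, and $e_{ij}$ denotes the even element with $A=E_{ij}$. In $Q(n)$, let $f_{ij}$ be the odd element with $B=E_{ij}$. In $P(n)$, let $b_{ij}$ and $c_{ij}$ be the odd elements with $B=E_{ij}+E_{ji}$ and with $C=E_{ji}-E_{ij}$, respectively. For $i\neq j$,
$$[f_{ij},f_{ji}]=e_{ii}+e_{jj},\qquad [b_{ij},c_{ij}]=e_{ii}-e_{jj}.$$
Let $\h$ be the span of the $e_{ii}$, together with the $f_{ii}$ for $Q(n)$. Let $\n$ be the span of the $e_{ij}$ with $i<j$, together with the $f_{ij}$, $i<j$, for $Q(n)$ and with all $b_{ij}$ for $P(n)$.

Write $\chi(A)=\tr(\xi A)$. Then $\g^\chi$ is given by $\xi A=A\xi$ and
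\begin{equation}\label{ann}
\xi B+B\xi=0\ \text{ for }Q(n),\qquad \xi B=B\xi^t,\ \ C\xi=\xi^tC\ \text{ for }P(n).
\end{equation}
The Jordan decomposition of $\xi$ gives $\chi=\chi_s+\chi_n$. If $n_a$ is the multiplicity of the eigenvalue $a$ of $\xi$, then
$$\g^{\chi_s}\cong Q(n_0)\oplus\bigoplus_{\pm a\ne0}\gl(n_a|n_{-a})\ \text{ for }Q(n),\qquad
\g^{\chi_s}\cong\bigoplus_aP(n_a)\ \text{ for }P(n).$$
The equations for $\g^\chi$ hold for $\xi$ if and only if they hold for both of its Jordan components. Hence $\g^\chi$ is the annihilator of $\chi_n$ in $\g^{\chi_s}$.

After conjugation we assume that $\xi$ is in upper triangular Jordan form, with diagonal entries $a_1,\dots,a_n$. Then $\chi(\n)=0$ and $U_\chi(\n)$ is local. So every simple $U_\chi(\g)$-module has a \emph{highest vector}, that is, a non-zero weight vector killed by $\n$. Its weight $\lambda\in K^n$ satisfies
\begin{equation}\label{AS}
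\lambda_i^p-\lambda_i=a_i^p.
\end{equation}

The main results are the following.

\begin{theorem}\label{T1}
Let $\g=Q(n)$ or $P(n)$ and let $\chi\in\g_{\bar0}^*$ be arbitrary. Then there is an isomorphism of superalgebras
$$U_\chi(\g)\cong\A(\g/\g^{\chi_s})\otimes U_\chi(\g^{\chi_s}).$$
\end{theorem}

For $Q(n)$ this proves the conjecture of \cite{WZ2}. If $b_1=\dim(\g/\g^{\chi_s})_{\bar1}$ is even, the first factor is a matrix superalgebra and the two module categories are equivalent. If $b_1$ is odd, they differ by a factor $Cl_1$, which interchanges the two types of simple supermodules.

\begin{theorem}\label{T2}
Let $\g$ be one of $\gl(m|n)$, $\osp(m|2n)$, $Q(n)$, $P(n)$, and let $\chi\in\g_{\bar0}^*$ be arbitrary. Then $U_\chi(\g)\cong\A_\chi\otimes W_\chi$, where $W_\chi$ has a one-dimensional representation.
\end{theorem}

\begin{corollary}\label{C1}
In these cases the dimension of every $U_\chi(\g)$-module is divisible by $\delta(\chi)$, and there is a simple module of dimension $\delta(\chi)$.
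\end{corollary}

\begin{remark}
Divisibility fails for the subalgebra $SQ(n)\subset Q(n)$ given by $\tr B=0$, if $n\ge4$ is even. Choose $\mu_i\in K^\times$ with $\sum\mu_i^{-1}=0$ and $\mu_i/\mu_j\notin\F_p$ for $i\ne j$. Put $\lambda=c\mu$ for a generic $c$, and define a diagonal $\chi$ by (\ref{AS}). Then $a_i\ne\pm a_j$. Also $\sum a_i^{-p}\ne0$, because this function of $c$ has a pole at $\mu_1^{-1}$. Hence $\delta(\chi)=(2p)^{\binom n2}2^{n/2}$. But the form $\sum\lambda_ix_i^2$ has rank $n-2$ on the hyperplane $\sum x_i=0$. So the baby Verma module of weight $\lambda$ has dimension $\delta(\chi)/2$.
\end{remark}

\section{Ghost elements of symmetric pairs}\label{ghost}

In this section $\g$ is any restricted Lie superalgebra with an involution $\sigma$ preserving the $p$-map. Let $\g=\k\oplus\v$ be the decomposition into the eigenspaces for $1$ and $-1$. We assume that
\begin{equation}\label{hyp}
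\text{$\k$ has a restricted character $\psi$ such that $\omega_\psi$ is non-degenerate on $\v$.}
\end{equation}
Linear functions on $\k$ are extended by zero on $\v$.

Let $X=U_0(\g)\otimes_{U_0(\k)}K$. Let $X_j$ be the span of the products of at most $j$ elements of $\v$ applied to $1$. The top degree of this filtration is
$$D=(p-1)\dim\v_{\bar0}+\dim\v_{\bar1}.$$

\begin{lemma}\label{X}
(a) The filtration of $X$ splits over $\k$.

(b) The $\g$-invariants of $X$ are spanned by one vector $\nu$, and $\nu\notin X_{D-1}$.
\end{lemma}

\begin{proof}
The comultiplication makes $X^*$ a supercommutative algebra on which $\g$ acts by derivations. By the PBW theorem, it is a free supercommutative algebra on $\dim\v$ generators modulo the $p$-th powers of the even ones. If $I$ is its maximal ideal, then $I^j=X_{j-1}^\perp$.

(a) The vector $\psi$ of the coadjoint module is $\k$-invariant, so there is a $\g$-map $X\to\g^*$ with $1\mapsto\psi$. Its transpose restricts to a $\k$-map $\v\to I$. By (\ref{hyp}), this map induces an isomorphism onto $I/I^2=\v^*$. Even elements of $I$ have zero $p$-th power. Hence the products of $j$ elements of the image span a $\k$-stable complement to $I^{j+1}$ in $I^j$.

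(b) The algebra $\k_{\bar0}$ preserves non-degenerate forms on $\v_{\bar0}$ and $\v_{\bar1}$, so it has zero trace on both. Hence $\k$ acts trivially on the line $I^D$. We obtain a homogeneous $\g$-map $X\to X^*$ sending $1$ to a generator of $I^D$.

On the associated graded algebra of $X^*$, the space $\v$ acts by partial derivatives. So this map sends $X_j$ onto $I^{D-j}$, and it is bijective. The invariants of $X^*$ are the constants. Take for $\nu$ the preimage of $1$.
\end{proof}

Let $\chi\in\k_{\bar0}^*$. On a $U_\chi(\g)$-bimodule define the \emph{twisted adjoint action}
$$y\star m=ym-(-1)^{|y||m|}m\sigma(y),\qquad y\in\g.$$
It is restricted, because $\chi\circ\sigma=\chi$. If an even element $m$ commutes with $\k$, then $x\star m$ is defined for all $x\in X$.

\begin{definition}
The \emph{ghost element} is $T=\nu\star1\in U_\chi(\g)$.
\end{definition}

Since $\nu$ is invariant,
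\begin{equation}\label{normal}
bT=(-1)^{|b||T|}\,T\sigma(b)\qquad\text{for all homogeneous }b\in U_\chi(\g).
\end{equation}
In particular, the kernel and the image of $T$ on any module are submodules.

\begin{theorem}\label{T3}
If $T$ is invertible in $U_\chi(\g)$, then $U_\chi(\g)\cong\A(\v)\otimes U_\chi(\k)$.
\end{theorem}

Put $A=U_\chi(\k)$. An algebra $B\supset A$ is \emph{separable over $A$} if there is an even element $\sum e_i\otimes e_i'\in B\otimes_AB$ which commutes with $B$ and satisfies $\sum e_ie_i'=1$.

\begin{lemma}\label{family}
There is a $K[t]$-algebra $\B\supset A[t]$, with fibers $B_t$, such that:

(a) $B_1\cong U_\chi(\g)$ and $B_0\cong\A(\v)\otimes A$;

(b) $\B\cong Y[t]$ as an $A[t]$-bimodule, where $Y$ is a finite-dimensional $A$-bimodule;

(c) $B_0$ is separable over $A$, and so is $B_1$ if $T$ is invertible in $U_\chi(\g)$.

Moreover, $T$ is invertible in $U_{\chi+a\psi}(\g)$ for all but finitely many $a\in K$.
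\end{lemma}

\begin{proof}
Take the quotient of $U(\g)[t^{\pm1}]$ by the relations
$$y^p-y^{[p]}=\chi(y)^p+(t^{-2p}-t^{-2})\psi(y)^p,\qquad y\in\g_{\bar0}.$$
Put $\tilde z=z-t^{-2}\psi(z)$ for $z\in\k$, and $\tilde x=tx$ for $x\in\v$. The elements $\tilde z$ generate a copy of $A$. For $x,y\in\v$ we have
$$[\tilde z,\tilde x]=\widetilde{[z,x]},\qquad
[\tilde x,\tilde y]=t^2\widetilde{[x,y]}+\omega_\psi(x,y),\qquad
\tilde x^p=t^{p-1}\widetilde{x^{[p]}},$$
the last for even $x$. Let $\B$ be the $K[t]$-algebra generated by all $\tilde z$ and $\tilde x$. It is a free $A[t]$-module on the restricted PBW monomials in the $\tilde x$. For $t\neq0$ its fiber is $U_{\chi+a\psi}(\g)$, where $a^p=t^{-2p}-t^{-2}$. In particular $B_1=U_\chi(\g)$.

(a) In $B_0$ the elements $\tilde x$ generate $\A(\v)$. The action of $\k$ on $\v$ gives a restricted homomorphism $\k\to\osp(\v)$. By Lemma \ref{moment} with $v=0$, the elements $\tilde z-q(z)$ satisfy the relations of $A$, and they centralize $\A(\v)$. The resulting map $\A(\v)\otimes A\to B_0$ is surjective. It is bijective by dimension.

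(b) Choose a splitting $X=\bigoplus X^j$ as in Lemma \ref{X}(a). For $x\in X^j$ put $\gamma(x)=t^j\,x\star1$. Then $\gamma(x)\in\B$ and $[\tilde z,\gamma(x)]=\gamma(zx)$.

For $x_1,\dots,x_j\in\v$, the element $t^j(x_1\cdots x_j)\star1$ equals $2^j\tilde x_1\cdots\tilde x_j$ modulo terms with fewer factors from $\tilde\v$. Hence
$$X\otimes A[t]\to\B,\qquad x\otimes a\mapsto\gamma(x)a,$$
is bijective. Under this bijection $A$ acts on the right on the second factor, and $\k$ acts on the left diagonally. Neither action involves $t$, so we can take $Y=X\otimes A$.

(c) Consider
$$w=t^D\,\nu\star(1\otimes1)\in\B\otimes_{A[t]}\B.$$
This tensor product is free over $K[t]$. So the identity $bw=(-1)^{|b||w|}w\sigma(b)$, which holds after inverting $t$, holds in every fiber. The multiplication map sends $w$ to $t^DT$. If $t^DT$ is invertible in a fiber, then $w(t^DT)^{-1}$ is even, commutes with that fiber and multiplies to $1$. So that fiber is separable over $A$.

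At $t=0$, the element $t^DT$ lies in $\A(\v)$, and it is non-zero by Lemma \ref{X}(b). By (\ref{normal}), the right ideal it generates in $\A(\v)$ is two-sided. Since $\A(\v)$ is simple, the element is invertible. This proves (c). The element is then invertible for all but finitely many $t$, which proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal V$ be the variety of even bimodule maps $Y\otimes_AY\to Y$ which are associative. The group $\Gamma$ of even bimodule automorphisms of $Y$ acts on $\mathcal V$. It is an open subset of a vector space.

Let $B\in\mathcal V$ be separable over $A$. A tangent vector to $\mathcal V$ at $B$ is a bimodule map $c:B\otimes_AB\to B$ such that
$$a\,c(b,b')-c(ab,b')+c(a,bb')-c(a,b)b'=0.$$
Put $\phi(b)=\sum e_i\,c(e_i',b)$. This is an even $A$-bimodule endomorphism of $B$. Substitute $a=e_i'$, multiply by $e_i$ on the left and sum. We obtain
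$$c(b,b')=b\phi(b')-\phi(bb')+\phi(b)b'.$$
So $c$ lies in the image of the differential of the orbit map. Thus the orbit $\Gamma B$ has the same tangent space at $B$ as $\mathcal V$. Since orbits are smooth, $\Gamma B$ is open in $\mathcal V$.

By Lemma \ref{family}(b), the map $t\mapsto B_t$ is a morphism from the affine line to $\mathcal V$. By (c), the preimages of the orbits of $B_0$ and $B_1$ are open. They are non-empty, so they meet. Hence $B_0\cong B_1$, and (a) finishes the proof.
\end{proof}

The next lemma will locate the zeros of $T$.

\begin{lemma}\label{free}
Let $x\in\v$ be even with $x^{[p]}=0$, or odd with $[x,x]=0$. Put $l=p$ or $l=2$, respectively. If $T$ is invertible on a $U_\chi(\g)$-module $M$, then $M$ is free over $K[x]/(x^l)$.
\end{lemma}

\begin{proof}
By the PBW theorem $X$ is free over $K[x]/(x^l)$. Since $x\nu=0$, we have $\nu=x^{l-1}\nu'$ for some $\nu'$. Put $T'=\nu'\star1$. If $m\in M$ and $xm=0$, then $Tm=x^{l-1}T'm$. By (\ref{normal}), $T$ maps the kernel of $x$ onto itself. So this kernel lies in $x^{l-1}M$, which means that $M$ is free.
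\end{proof}

\section{Jordan decomposition for $Q(n)$ and $P(n)$}

In this section we prove Theorem \ref{T1}.

For $\lambda\in K^n$, define a diagonal $p$-character by (\ref{AS}). Let $V_\lambda$ be a simple $\h$-module of weight $\lambda$. The \emph{baby Verma module} $Z(\lambda)$ is induced from $V_\lambda$, with $\n$ acting by zero. It is graded by the root lattice, with $V_\lambda$ in degree zero.

We begin with $Q(n)$. Any ordering of the indices defines a subalgebra $\n$. Put $\Phi_{ij}=e_{ij}^{p-1}f_{ij}$.

\begin{lemma}\label{rank1}
Let $i$ immediately precede $j$, and let $\chi(e_{ji})=0$. Let $v$ be a weight vector of weight $\lambda$ in a $U_\chi(Q(n))$-module, killed by $\n$.

(a) The vector $\Phi_{ji}v$ has weight $\lambda$. It is killed by the subalgebra $\n'$ for the ordering with $i$ and $j$ interchanged.

(b) Suppose that $\kappa=\lambda_i-\lambda_j\ne0$, and put $v'=f_{ji}v-\kappa^{-1}e_{ji}(f_{ii}-f_{jj})v$. Then
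\begin{gather}
e_{ij}v'=0,\qquad f_{ij}v'=(\lambda_i+\lambda_j)(1-\kappa^{-1})v,\label{vprime}\\
\Phi_{ij}\Phi_{ji}v=-(\lambda_i+\lambda_j)(\kappa^{p-1}-1)v.\label{PhiPhi}
\end{gather}
\end{lemma}

\begin{proof}
(a) The elements $e_{ji}$ and $f_{ji}$ normalize $\n\cap\n'$. They commute, and $e_{ji}^p=f_{ji}^2=0$. The weight changes by $p$ times a root, which is zero in $K^n$.

(b) Formula (\ref{vprime}) follows from $[e_{ij},f_{ji}]=[f_{ij},e_{ji}]=f_{ii}-f_{jj}$ and $(f_{ii}-f_{jj})^2=e_{ii}+e_{jj}$. Next, $\Phi_{ji}v=e_{ji}^{p-1}v'$, and $v'$ is a highest vector of weight $\kappa-2$ for $\mathfrak{sl}(2)$. Hence
$$e_{ij}^{p-1}e_{ji}^{p-1}v'=(p-1)!\,(\kappa-2)(\kappa-3)\cdots(\kappa-p)\,v'.$$
Applying $f_{ij}$ gives (\ref{PhiPhi}).
\end{proof}

The first reduction is the usual parabolic one; compare \cite{FP,WZ2}.

\begin{lemma}\label{levi}
Let $\g=Q(n)$. Suppose that $a_i\neq\pm a_j$ whenever $i\le r<j$, and let $\l=Q(r)\oplus Q(n-r)$. Then $U_\chi(\g)\cong\A(\g/\l)\otimes U_\chi(\l)$.
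\end{lemma}

\begin{proof}
Write $\g=\uu^-\oplus\l\oplus\uu^+$. The subalgebras $\uu^\pm$ are abelian, and $\chi$ vanishes on them. So $U_\chi(\g)$ is $\mathbb Z$-graded, with $\uu^\pm$ in degree $\pm1$. Its action on
$$M=U_\chi(\g)/U_\chi(\g)\uu^+\cong U_0(\uu^-)\otimes U_\chi(\l)$$
gives a homomorphism
$$\rho:U_\chi(\g)\to\End(U_0(\uu^-))\otimes U_\chi(\l)\cong\A(\g/\l)\otimes U_\chi(\l).$$
The two sides have equal dimensions, so it suffices to show that $\rho$ is surjective.

Let $\Phi^+=\prod\Phi_{ij}$ and $\Phi^-=\prod\Phi_{ji}$, the products being over $i\le r<j$. These elements span the top components of $U_0(\uu^\pm)$, on which $\l$ acts trivially. Hence $z=\Phi^+\Phi^-\cdot1\in M$ is an even central element of $U_\chi(\l)$.

Let $v$ be a highest vector of weight $\lambda$ in a simple $U_\chi(\l)$-module. Move the indices $j>r$ past the indices $i\le r$ by adjacent transpositions, and apply Lemma \ref{rank1} at each step. This gives
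$$zv=\pm\prod_{i\le r<j}(\lambda_i+\lambda_j)\big((\lambda_i-\lambda_j)^{p-1}-1\big)\,v.$$
Here $\lambda_i\pm\lambda_j\notin\F_p$ by (\ref{AS}). Thus $z$ is invertible.

Let $u,u',u''$ be monomials in $U_0(\uu^-)$. If $u'u''=\pm\Phi^-$, then $\Phi^+u'$ sends $u''\otimes1$ to $\pm1\otimes z$. Otherwise it sends $u''\otimes 1$ to zero, for degree reasons or because $u'u''=0$. So the operators $\rho(uy\Phi^+u')$ with $y\in U_\chi(\l)$ give all matrix units with arbitrary coefficients.
\end{proof}

We now apply Section \ref{ghost} to two symmetric pairs. Let $\varepsilon_i=1$ for $i\le r$ and $\varepsilon_i=-1$ for $i>r$, and put $r'=n-r$.

For $\g=Q(n)$ let
$$\sigma(e_{ij})=\varepsilon_i\varepsilon_je_{ij},\qquad\sigma(f_{ij})=-\varepsilon_i\varepsilon_jf_{ij},\qquad\psi(e_{ij})=\delta_{ij}\varepsilon_i.$$
Then $\k=\gl(r|r')$, the function $\psi$ is the supertrace, and $\dim\v=(2rr'\,|\,r^2+r'^2)$.

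For $\g=P(n)$ let $\sigma$ be conjugation by the diagonal matrix $(\varepsilon,\varepsilon)$. Then $\k=P(r)\oplus P(r')$ and $\dim\v=(2rr'\,|\,2rr')$. Let $\psi$ be the trace of the block $A$ of $P(r)$.

In both cases (\ref{hyp}) holds. Write $\nu$ as a combination of ordered monomials in the standard basis of $\v$. Then $\nu\star1$ becomes an element of $U(\g)$, again denoted by $T$, whose image in each $U_\chi(\g)$ is the ghost element. It has weight zero for the diagonal torus, since the top monomial does. Hence $T\equiv\tau$ modulo $U(\g)\n$ for a unique $\tau\in U(\h)$, and $T$ acts on highest vectors as $\tau$.

Give $\v$ degree $1$ and $\k$ degree $2$. Reordering monomials does not raise this degree, so
\begin{equation}\label{deg}
\deg\tau\le D.
\end{equation}
Also $\tau\ne0$, by the last statement of Lemma \ref{family}. We regard polynomials in the $e_{ii}$ as functions of $\lambda$.

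\begin{lemma}\label{ghostQ}
For $\g=Q(n)$, up to a non-zero scalar,
$$\tau=f_{11}\cdots f_{nn}\prod_{\substack{i<j\\ \varepsilon_i=\varepsilon_j}}(\lambda_i+\lambda_j)\prod_{i\le r<j}\big((\lambda_i-\lambda_j)^{p-1}-1\big).$$
\end{lemma}

\begin{proof}
Consider only weights with non-zero entries. For these the Clifford algebra generated by the $f_{ii}$ acts faithfully on $V_\lambda$. The parity of $\tau$ is that of $n$, and (\ref{normal}) gives $f_{ii}\tau=-(-1)^n\tau f_{ii}$. Therefore $\tau=f_{11}\cdots f_{nn}\,g(\lambda)$ for a polynomial $g\neq0$. By (\ref{deg}), the ordinary degree of $g$ is at most
$$\frac{D-n}2=\binom r2+\binom{r'}2+(p-1)rr'.$$
This is the degree of the product in the statement. So it suffices to show that $g$ vanishes at a generic point of each hyperplane occurring in that product.

If $g(\lambda)\ne0$, then the image of $T$ on $Z(\lambda)$ contains $V_\lambda$, so $T$ is invertible on $Z(\lambda)$. By Lemma \ref{rank1}(a), this module contains a highest vector of weight $\lambda$ for each neighboring ordering. Hence the condition $g(\lambda)\ne0$ does not depend on the ordering. We may therefore assume that $i$ immediately precedes $j$.

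Suppose that $g(\lambda)\ne0$. Let $L$ be the graded simple quotient of $Z(\lambda)$, let $\alpha$ be the root of $e_{ij}$, and let $N_m$ be the component of $L$ of degree $-m\alpha$. Thus $N_0=V_\lambda$ and
$$N_m=e_{ji}^mV_\lambda+e_{ji}^{m-1}f_{ji}V_\lambda\qquad(1\le m\le p).$$
The sum $N=\bigoplus N_m$ is a direct summand of $L$ over the algebra generated by $e_{ij}$ and $f_{ij}$. By Lemma \ref{free}, $N$ is free over the algebra generated by whichever of these two elements lies in $\v$. Note that a vector of $N_m$, $m>0$, killed by both elements is killed by $\n$, and hence is zero.

Let $\varepsilon_i=\varepsilon_j$, so that $f_{ij}\in\v$. Let $\lambda_i+\lambda_j=0$ and $\kappa\notin\F_p$. By (\ref{vprime}), $v'=0$ for every $v\in V_\lambda$, so $N_m=e_{ji}^mV_\lambda$. Thus $\dim N_m=\dim V_\lambda$ for $0\le m<p$, and $N_p=0$. Since $p$ is odd, $\sum(-1)^m\dim N_m\ne0$. This contradicts freeness over $K[f_{ij}]/(f_{ij}^2)$.

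Let $\varepsilon_i\ne\varepsilon_j$, so that $e_{ij}\in\v$. Let $\kappa\in\F_p^\times$ and $\lambda_i+\lambda_j\neq0$. By (\ref{PhiPhi}), $\Phi_{ij}$ kills $N_p=\Phi_{ji}V_\lambda$. So the submodule generated by $N_p$ does not meet $V_\lambda$, and $N_p=0$. Since $N$ is free over $K[e_{ij}]/(e_{ij}^p)$, the maps $e_{ij}:N_m\to N_{m-1}$ are bijective for $0<m<p$. Then (\ref{vprime}) gives $v'=0$ and $\kappa=1$. It follows that $N_2=e_{ji}^2V_\lambda$. But $e_{ij}e_{ji}^2v=2(\kappa-1)e_{ji}v=0$, which contradicts bijectivity for $m=2$.
\end{proof}

\begin{lemma}\label{ghostP}
For $\g=P(n)$, up to a non-zero scalar,
$$\tau=\prod_{i\le r<j}\big((\lambda_i-\lambda_j)^p-(\lambda_i-\lambda_j)\big).$$
\end{lemma}

\begin{proof}
By (\ref{deg}), $\tau$ is a non-zero polynomial of ordinary degree at most $prr'$. So it suffices to prove the following. Let $\chi$ be diagonal, with $a_i=a_j$ for some $i\le r<j$. Then $T$ acts by zero on every simple $U_\chi(\g)$-module $L$.

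Suppose that $T$ is invertible on $L$. Grade $\g$ by a cocharacter whose $i$-th and $j$-th entries are zero and whose other entries are distinct and positive. The part of degree zero is $\l=P(2)\oplus\gl(1)^{n-2}$. Choose a simple $\l$-submodule $N\subset L$ killed by the part of positive degree, and let $M$ be the $U_\chi(\g)$-module parabolically induced from $N$.

The element $T$ has degree zero. So it preserves $N\subset M$, and it is invertible there. Hence it is invertible on $M$. Since $N$ is a direct summand of $M$ over $\l$, Lemma \ref{free} shows that $N$ is free over both $K[e_{ij}]/(e_{ij}^p)$ and $K[b_{ij}]/(b_{ij}^2)$.

Now $N=N'\oplus c_{ij}N'$, where $N'$ is a simple $\gl(2)$-module killed by $b_{ii}$, $b_{ij}$ and $b_{jj}$. As $a_i=a_j$, it is restricted over $\mathfrak{sl}(2)$. The element $c_{ij}$ commutes with $\mathfrak{sl}(2)$, so $c_{ij}N'$ is zero or is isomorphic to $N'$ over $\mathfrak{sl}(2)$. Freeness for $e_{ij}$ therefore forces $\dim N'=p$. Then $e_{ii}-e_{jj}$ has a zero eigenvalue on $N'$. But $b_{ij}c_{ij}v=(e_{ii}-e_{jj})v$ for $v\in N'$. So the image of $b_{ij}$ is a proper subspace of $N'$, while its kernel contains $N'$. This is a contradiction.
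\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\g=Q(n)$. By repeated use of Lemma \ref{levi}, we may assume that all eigenvalues of $\xi$ lie in one set $\{a,-a\}$. If $a=0$, there is nothing to prove. Otherwise we may take $a_i=\varepsilon_ia$. Then $\g^{\chi_s}=\k$, and $\chi$ vanishes on $\v$.

Let $\lambda$ be the weight of a highest vector in a simple $U_\chi(\g)$-module. By (\ref{AS}) we have $\lambda_i\ne0$. We also have $\lambda_i+\lambda_j\notin\F_p$ if $\varepsilon_i=\varepsilon_j$, and $\lambda_i-\lambda_j\notin\F_p$ if $\varepsilon_i\ne\varepsilon_j$. By Lemma \ref{ghostQ}, $T$ does not kill this vector. So $T$ is invertible on every simple module, and hence in $U_\chi(\g)$. Now apply Theorem \ref{T3}.

Let $\g=P(n)$, and let the indices $i\le r$ correspond to one generalized eigenspace of $\xi$. Then $\lambda_i-\lambda_j\notin\F_p$ for $i\le r<j$, so $T$ is invertible by Lemma \ref{ghostP}. Theorem \ref{T3} gives
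$$U_\chi(P(n))\cong\A(\v)\otimes U_\chi(P(r))\otimes U_\chi(P(r')).$$
We conclude by induction on the number of eigenvalues.
\end{proof}

\section{One-dimensional representations of $W_\chi$}

In this section we prove Theorem \ref{T2}. In each of the four series, $\g^{\chi_s}$ is a direct sum of superalgebras from the same list, and $\g^\chi$ is the annihilator of $\chi_n$ in it. The restriction of $\chi_s$ to $\g^{\chi_s}$ is a linear combination of restricted characters. By Theorems \ref{T1} and \ref{WZ} and by (\ref{shift}),
$$U_\chi(\g)\cong\A(\g/\g^{\chi_s})\otimes U_{\chi_n}(\g^{\chi_s}).$$
So we can take for $W_\chi$ the tensor product of the reduced $W$-algebras of the summands, and we may assume that $\chi$ is nilpotent.

Nilpotent orbits of classical groups in odd characteristic are stable under non-zero scalars. Thus Lemma \ref{nil} applies, and it remains to check the condition of Lemma \ref{crit}.

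\begin{lemma}\label{smallA}
Theorem \ref{T2} holds for nilpotent $\chi$ if $\g=\gl(m|n)$ or $Q(n)$.
\end{lemma}

\begin{proof}
Let $e$ be the even nilpotent matrix representing $\chi$; for $Q(n)$ take $e$ with $A=\xi$. The function $\chi$ vanishes on the parabolic subalgebra which preserves the flag of kernels of the powers of $e$.

The Levi factor of this subalgebra has the same superdimension as $\g^\chi$. Indeed, the intertwiners between nilpotent matrices of Jordan types $\mu$ and $\eta$ form a space of dimension $\sum\mu_j'\eta_j'$, where the primes denote conjugate partitions. For $Q(n)$ we apply this to the pairs $(\xi,\xi)$ and $(\xi,-\xi)$, as in (\ref{ann}).

Hence the $U_\chi(\g)$-module $M$ induced from the trivial module satisfies $\dim\End M=[\g/\g^\chi]$. Apply Lemma \ref{crit}.
\end{proof}

\begin{lemma}\label{smallB}
Theorem \ref{T2} holds for nilpotent $\chi$ if $\g=\osp(m|2n)$ or $P(n)$.
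\end{lemma}

\begin{proof}
The superalgebra $\g$ consists of the operators preserving a non-degenerate supersymmetric or skew-supersymmetric form $\beta$ on a superspace $V$. Put $\eta=1$ if $\beta$ is even, and $\eta=-1$ if it is odd. Define adjoints by $\beta(xu,v)=(-1)^{|x||u|}\beta(u,x^*v)$. Then $\g=\{x\mid x^*=-x\}$ and $\str x^*=\eta\str x$. Hence
\begin{equation}\label{perp}
\str(\g z)=0\iff z^*=\eta z,
\end{equation}
and $\chi(x)=\str(ex)$ for an even nilpotent $e$ with $e^*=-\eta e$. We use induction on $\dim V$. If $e=0$, the trivial module suffices.

Let $V'=V/\ker e$, and let $\pi:V\to V'$ be the projection. The form $\beta'(\pi u,\pi v)=\beta(eu,v)$ is non-degenerate and has the same parity as $\beta$. Its sign of symmetry is $-\eta$ times that of $\beta$. Let $\g'$ be the superalgebra preserving $\beta'$.

For $S\in E=\operatorname{Hom}(V,V')$ define $S^*:V'\to V$ by the same rule as above. Then $S^{**}=-\eta S$. So
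$$\omega(S_1,S_2)=\str(S_1^*S_2)$$
is an even non-degenerate skew-supersymmetric form on $E$. The natural actions give a restricted homomorphism $\g\oplus\g'\to\osp(E)$.

We have $\pi^*\pi=\pm e$. Therefore the function $\mu_\pi$ of Lemma \ref{moment} restricts to $\pm\frac12\chi$ on $\g$. Its restriction $\chi'$ to $\g'$ is represented by a multiple of $\pi\pi^*$, and so it is nilpotent. Lemma \ref{moment} with $v=t^{-1}\pi$, $t\in K^\times$, gives homomorphisms with supercommuting images
$$U_\chi(\g)\cong U_{\pm t^{-2}\chi/2}(\g)\to\A(E),\qquad U':=U_{t^{-2}\chi'}(\g')\to\A(E).$$

We claim that $\A(E)$ is free over $U'$ for all but finitely many $t$. In the notation of Lemma \ref{nil}, the second map sends $\tilde y$ to $y\pi+tq(y)$, so it extends to $t=0$. Since $\pi$ is surjective, $y\mapsto y\pi$ embeds $\g'$ as a subspace $F\subset E$. At $t=0$ we get the inclusion $\A(F)\subset\A(E)$, and $\A(E)$ is free over $\A(F)$ by the PBW theorem. A basis remains a basis for all but finitely many $t$. Fix such a $t\neq0$.

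Next we compare dimensions. By (\ref{perp}), an element $S\in E$ is orthogonal to $\g(\pi)$ if and only if $S^*\pi=-\pi^*S$. As $\pi^*$ is injective, such an $S$ kills $\ker\pi$. Hence $S=y\pi$, and the condition becomes $y^*=-y$. Thus $\g(\pi)=F^\perp$.

The forms $\omega_\chi$ and $\omega_{\chi'}$ are non-zero multiples of the pullbacks of $\omega$ from $F^\perp$ and $F$. The restrictions of $\omega$ to these two subspaces have the same radical $F\cap F^\perp$. Therefore
\begin{equation}\label{count}
[\g/\g^\chi]=\frac{[E]\,[\g'/\g'^{\chi'}]}{[\g']^2}.
\end{equation}

Since $\dim V'<\dim V$, induction gives a homomorphism $U'\to\A_{\chi'}$. Put
$$N=\A(E)\otimes_{U'}\A_{\chi'},\qquad \dim N=[E]\,[\g'/\g'^{\chi'}]/[\g'].$$
This is a module over the central simple superalgebra $R=\A(E)\otimes\A_{\chi'}^{op}$. The centralizer of $R$ in $\End N$ has dimension $(\dim N)^2/\dim R$, which equals $[\g/\g^\chi]$ by (\ref{count}). The algebra $U_\chi(\g)$ acts on $N$ by right multiplication on the first factor, and this action supercommutes with $R$. So it maps to the opposite of this centralizer, and Lemma \ref{crit} applies.
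\end{proof}

Theorem \ref{T2} follows from Lemmas \ref{smallA} and \ref{smallB}. It implies Corollary \ref{C1}, because the simple $\A_\chi$-modules have dimension $\delta(\chi)$.

Finally, we return to characteristic zero. Let $\g=\osp(m|2n)$ over $\C$, and let $\chi$ be nilpotent. Let $\m$ be the nilpotent subalgebra attached to the Dynkin grading as in \cite{PS}. It has superdimension $(d_0/2\,|\,\lfloor d_1/2\rfloor)$. Let $I_\chi$ be the left ideal generated by the elements $x-\chi(x)$, $x\in\m$. The finite $W$-algebra is $W_\chi^\C=(U(\g)/I_\chi)^{\m}$.

\begin{corollary}\label{C2}
For $\g=\osp(m|2n)$ and every nilpotent $\chi$, the algebra $W_\chi^\C$ has a representation of dimension $1$ if $d_1$ is even, and of dimension $1|1$ if $d_1$ is odd.
\end{corollary}

\begin{proof}
The algebra $W_\chi^\C$ is finitely generated \cite{ZS1}. Choose homogeneous elements $y_1,\dots,y_N\in U(\g)$ representing generators. If $d_1$ is odd, we include among them the odd element $\theta\in\g$ whose square is $1$ in $W_\chi^\C$ \cite{PS}.

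The required representations are the solutions of a system of polynomial equations in the matrix entries of the $y_i$. Suppose that there is no solution. By the Nullstellensatz, finitely many relations among the $y_i$ give equations which generate the unit ideal. These data, the grading, and the identities expressing $[\m,y_i]\subset I_\chi$ are all defined over a finitely generated subring of $\C$. Specialize this ring to an algebraically closed field $K$ of large characteristic, keeping the superdimensions of $\m$ and $\g^\chi$ unchanged.

By Corollary \ref{C1}, there is a $U_\chi(\g_K)$-module $M$ of dimension $\delta(\chi)$. By \cite[Section 4]{WZ1}, every $U_\chi(\g_K)$-module is free over the local algebra $U_\chi(\m_K)$. So the space of vectors in $M$ on which $\m_K$ acts by $\chi$ has dimension $\delta(\chi)/[\m]$. This is $1$ if $d_1$ is even. It is $2$ if $d_1$ is odd, and then the action of $\theta$ shows that the superdimension is $1|1$. The elements $y_i$ act on this space and satisfy the chosen relations. This is a contradiction.
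\end{proof}

\end{document}
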